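\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{thm}{Theorem}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Mutual Synchronization of Chaotic Networks by Arbitrarily Weak Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A smooth pairwise coupling of arbitrarily small amplitude is constructed for identical systems whose attractor does not contain two disjoint attractors. One and the same coupling synchronizes every connected network of bounded size, from almost every initial state in the basin. All solutions are bounded, and the synchronized motion approaches a typical orbit of the uncoupled system. The condition on the attractor is proved to be necessary. The result applies to the Lorenz attractor.
\end{abstract}

\maketitle

\section{Introduction}

Clocks, lasers and living cells can fall into step even when they act on each other very feebly~\cite{prk}. For chaotic systems this is not expected, since the coupling has to overcome the separation of nearby orbits. Lerescu, Oancea and Grosu~\cite{log} gave a coupling, built from the Jacobian and a Hurwitz matrix, that synchronizes two identical systems started close to each other. They left open how to keep the coupled motion bounded. The design was developed further in~\cite{gbrd}.

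For networks, local stability is decided by the master stability function~\cite{pc}. Global results follow from passivity~\cite{pn}, from estimates along paths of the graph~\cite{bbh} and from contraction metrics~\cite{ajt,aac}. They use a sufficiently high gain, so distant systems exert large forces on each other. Small forces are known to suffice in more special situations. For phase oscillators, Sarlette~\cite{sarlette} and Mallada and Tang~\cite{mt} found coupling functions that synchronize every connected graph of a given size from almost every initial state. These are the closest results to ours, and they concern a uniform rotation on a circle. Weak couplings for a pair of limit cycles were optimized by phase reduction in~\cite{nn}. For two chaotic systems, Lai and Grebogi~\cite{lg} showed numerically that the small controls of Ott, Grebogi and Yorke~\cite{ogy} can produce synchrony.

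Here we determine exactly which attractors of smooth flows can be synchronized, from almost all of their basin, by couplings of arbitrarily small amplitude. No hyperbolicity, mixing, passivity or phase reduction is assumed. The coupling is smooth, has no memory and no clock, and is the same on all links of all connected networks up to a given size. We know of no earlier theorem of this kind for chaotic systems.

The proof uses several known tools. These are Conley's relation between attractors and approximate orbits~\cite{conley}, Rantzer's densities and their convexity~\cite{rantzer,ppr}, the duality between auxiliary functions and invariant measures~\cite{tgd}, and the cone argument for inertial manifolds~\cite{ms}. Steering to a chosen orbit by small forces goes back to~\cite{ogy}, and smooth feedbacks that work almost everywhere were studied by Rifford~\cite{rifford}. The idea that a decreasing coupling function destabilizes unwanted phase patterns is from~\cite{sarlette,mt}.

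Section~\ref{sec:sync} gives the coupling and proves the theorem. Section~\ref{sec:ex} contains examples and shows which restrictions cannot be removed. Conclusions follow.

\section{\label{sec:sync}Mutual Synchronization}

Let $F:\mathbb{R}^n\to\mathbb{R}^n$ be smooth ($C^\infty$) and let $\varphi_t$ be the flow of the free system $\dot x=F(x)$. An \emph{attractor} is a nonempty, compact, invariant, asymptotically stable set. We fix an attractor $\Lambda$ with basin $\mathbb{D}$. We call $\Lambda$ \emph{monostable} if it does not contain two disjoint attractors. The coupled systems are
\begin{equation}\label{net}
\dot x_i=F(x_i)+\sum_{j=1}^k a_{ij}\,g(x_i,x_j),\qquad i=1,\dots,k .
\end{equation}
Given $N\ge2$, the network is \emph{admissible} if $2\le k\le N$, the graph is connected, $a_{ii}=0$, and $a_{ij}=a_{ji}\in\{0\}\cup[1,N]$. The case $k=2$, $a_{12}=1$ is the mutually coupled pair of~\cite{log}. A \emph{null} set is a set of Lebesgue measure zero.

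We fix three smooth functions of one variable:
\begin{itemize}
\item $\chi$ is nonincreasing, $\chi(u)=1$ for $u\le1$ and $\chi(u)=0$ for $u\ge2$;
\item $\zeta$ is nondecreasing, $\zeta(u)=u$ for $u\le1$ and $\zeta(u)=2$ for $u\ge3$;
\item $h$ is nonincreasing, $h(u)=1$ for $u\le-1$, $h(u)=\frac12e^{-u/(1-u)}$ for $0\le u<1$, and $h(u)=0$ for $u\ge1$. Note that $-h'\ge h$ for $u\ge0$.
\end{itemize}
With $r=|x-y|$, the coupling near $\Lambda$ has the form
\begin{equation}\label{coup}
g(x,y)=\psi(r)\,\frac{y-x}{r}+\bigl[1-\chi(4r/R)\bigr]\,q(x,y),\qquad
\psi(r)=p\,\zeta\Bigl(\frac r\delta\Bigr)\,h\Bigl(\frac{r-R}{w}\Bigr).
\end{equation}
The first term is an attraction of short range $R$, which binds close systems into clusters. The second term is much weaker. It guides the clusters to a common curve and makes them meet there. For $r\le\delta$ the coupling is simply $g=L(y-x)$, with $L=p/\delta$. The field $q$ and the parameters are fixed in the proof, in the order shown in Table~\ref{tab}.

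\begin{thm}
Let $\Lambda$ be monostable. For all $N\ge2$, $\varepsilon>0$ and $\lambda>0$ there is a smooth coupling $g$, with $g(x,x)=0$ and $|g(x,y)|\le\varepsilon$ everywhere, such that every admissible network (\ref{net}) has the following properties.
\begin{enumerate}
\item[(i)] Each solution that starts in $\mathbb{D}^k$ stays in a compact subset of $\mathbb{D}^k$.
\item[(ii)] For each initial state in an open subset of $\mathbb{D}^k$ of full measure there are $t_0\ge0$, $s_0\in\mathbb{D}$ and $C$ such that
$$|x_i(t)-\varphi_{t-t_0}(s_0)|\le Ce^{-\lambda t}\qquad\text{for all $i$ and all }t\ge t_0 .$$
\item[(iii)] The points $s_0$ can be chosen so that, for every null set $Z\subset\mathbb{D}$, the initial states with $s_0\in Z$ form a null set.
\end{enumerate}
Conversely, if $\Lambda$ is not monostable, there is $\varepsilon_0>0$, depending on $N$, such that for every smooth coupling with $|g|\le\varepsilon_0$, every admissible network fails to synchronize on a nonempty open subset of $\mathbb{D}^k$.
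\end{thm}

\begin{table}[t]
\caption{\label{tab}Order in which the ingredients of the coupling are chosen. None depends on those in later rows.}
\begin{ruledtabular}
\begin{tabular}{lll}
Ingredient & Meaning & Step\\ \hline
$p$, $b$, $R$ & size of the attraction, bound on $q$, range & 1, 2\\
$\eta$, $\gamma$, $\ell$ & tolerance, guiding curve, radius of its tube & 3\\
$c$, $v$ & expansion rate, guiding field & 4, 5\\
$\omega$ & smoothing of the phase term & 5\\
$w$ & width of the outer edge of $\psi$ & 2, 6\\
$\delta$ & radius of the linear zone & 2, 7, 8\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{proof}
\textit{Step 1. Boundedness and the converse.}
Every attractor has a smooth Lyapunov function~\cite{wilson}. That is, there is a smooth proper $V:\mathbb{D}\to[0,\infty)$ which vanishes exactly on $\Lambda$ and satisfies $\nabla V\cdot F<0$ off $\Lambda$. Put $Q_j=\{V\le j\}$. We decrease $\varepsilon\le1$ so that
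\begin{equation}\label{trap}
\nabla V\cdot(F+u)<0\quad\text{whenever }\tfrac12\le V\le4,\ |u|\le N^2\varepsilon .
\end{equation}
We take $p=\varepsilon/4$ and will have $|q|\le b\le p$, so (\ref{coup}) is bounded by $\varepsilon$. The final coupling is (\ref{coup}) multiplied by $\chi(V(x)-2)$, and it is zero for $x\notin Q_4$. Then $V(x_i)$ decreases whenever $V(x_i)\ge\frac12$. Hence every node enters $Q_1$ and stays there, which proves (i).

If $\Lambda$ contains two disjoint attractors, the same argument gives disjoint compact neighborhoods of them that no node can leave when $|g|$ is small enough. Two nodes started inside different neighborhoods never approach each other. This proves the converse.

From now on $\Lambda$ is monostable. We only consider times at which all nodes are in $Q_2$, where the extra factor equals 1. We may also change $F$ outside $Q_4$ so that it has compact support. Let $K\ge1$ be a Lipschitz constant of $F$ and let $S=2\sup|F|+2$.

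\medskip
\textit{Step 2. Formation of clusters.}
For a partition of the nodes into connected sets, called clusters, let $\Pi$ be the orthogonal projection that replaces each $x_i$ by the mean of its cluster. We write $z=\Pi x$ and $d=x-z$, and identify $z$ with the list of cluster centers. We show that $b$ and $R$ can be chosen so that the following holds for every $q$ with $|q|\le b$, all small $w$, and all $\delta$ small compared with $w$.

\emph{Each solution has a partition such that, for all large $t$, $|d|<\delta/2$ and every edge between different clusters is longer than $R+\delta$.}

Put $R=b/K$ and assume $\delta\le w\le R/(6N)$. Then
\begin{equation}\label{psilow}
\psi(r)\ge p\min(1,r/\delta)\qquad\text{for }r\le R .
\end{equation}
Let $r_e$ be the length of the edge $e$ and $a_e$ its weight. Define
$$W(r)=-\int_r^\infty\psi,\qquad E=\sum_e a_eW(r_e),\qquad \Gamma=\max_e\psi(r_e).$$
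The network reads $\dot x_i=F(x_i)-\nabla_iE+u_i(t)$, with $|u_i|\le N^2b$ and $|\nabla_iE|\le N^2\Gamma$.

The attractions cannot cancel. Take an edge with $\psi(r_e)=\Gamma>0$, and a hyperplane perpendicular to it that separates its ends and contains no node. Add the forces $-\nabla_iE$ over the nodes on one side. Edges within that side cancel, and all crossing edges pull toward the other side. Hence $\sum_i|\nabla_iE|\ge\Gamma$ and $|\nabla E|^2\ge\Gamma^2/N$. Moreover, $\psi(r_e)\ne0$ only if $r_e\le2R$, and then the values of $F$ at the ends of $e$ differ by at most $2b$. So there is $C_1\ge1$, depending only on $N$, with
$$\dot E\le-\Gamma^2/N+C_1b\Gamma,\qquad \Bigl|\frac{d}{dt}W(r_e)\Bigr|\le C_1\Gamma(\Gamma+b).$$
Put $\Gamma_0=2NC_1b$, $C_2=4NC_1$ and $C_3=1+2N^3C_2$. Then
\begin{equation}\label{diss}
\dot E\le-\frac{\Gamma^2}{2N},\qquad \Bigl|\frac{d}{dt}W(r_e)\Bigr|\le-C_2\dot E\qquad\text{when }\Gamma\ge\Gamma_0 .
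\end{equation}
Choose $u_*\in(0,1)$ with $2h(u_*)\le1/(12N^6)$, and fix $b$ so small that
\begin{equation}\label{bchoice}
b\le\frac{p}{12N^6},\qquad C_3\Gamma_0<2p\int_{u_*}^1h .
\end{equation}
In particular $\Gamma_0\le C_3\Gamma_0<p$. We also require $\delta\le u_*w$.

Call a time \emph{quiet} if $\Gamma\le\Gamma_0$. By (\ref{psilow}), at a quiet time each edge is either shorter than $\delta$ or longer than $R$. Let $P$ be the set of short edges, let $a(P)\le N^3$ be its total weight, and let $D=-W(0)\ge pR/2$. For $r\ge R$ the inequality $-h'\ge h$ gives $-W(r)\le w\psi(r)$. Thus at quiet times
\begin{equation}\label{quiet}
|W(r_e)+D\,\mathbf{1}_{e\in P}|\le\Gamma_0w,\qquad |E+D\,a(P)|\le N^3\Gamma_0w .
\end{equation}
Call a maximal interval of non-quiet times an \emph{excursion}. Each excursion ends, by (\ref{diss}), because $E$ is bounded.

The set $P$ can change only across an excursion in which some edge crosses $[\delta,R]$, and this takes a time bounded away from zero. Suppose $P$ changes to $P'$. By (\ref{diss}) and (\ref{quiet}), the loss of $E$ in this excursion is at least $(D-2\Gamma_0w)/C_2$. By (\ref{quiet}) it is at most $D[a(P')-a(P)]+2N^3\Gamma_0w$. For small $w$ it follows that
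$$a(P')-a(P)\ge\frac1{2C_2}.$$
So $P$ changes only finitely often. After the last change, each excursion loses at most $2N^3\Gamma_0w$, and (\ref{diss}) gives
$$|W(r_e)+D\,\mathbf{1}_{e\in P}|\le C_3\Gamma_0w\qquad\text{for all large }t .$$
For $e\notin P$, this and (\ref{bchoice}) imply $r_e>R+u_*w\ge R+\delta$ and $\psi(r_e)\le p/(12N^6)$. For $e\in P$, they imply $r_e\le\delta+w\le2w$.

Take as clusters the connected components of $P$, isolated nodes included. Their diameters are less than $R$, so every edge inside a cluster belongs to $P$. The forces outside $P$, the term $u_i$ and the difference $F(x_i)-F(z_i)$, where $z_i$ is the center of the cluster of $i$, add up to at most $p/(4N^4)$ at each node. Therefore
$$\frac12\frac{d}{dt}|d|^2\le-\sum_{e\in P}a_e\psi(r_e)r_e+\frac{p\sqrt N}{4N^4}\,|d| .$$
The longest edge of $P$ has length at least $|d|/N^{3/2}$. If $|d|\ge\delta/2$, its force is at least $p/(2N^{3/2})$ by (\ref{psilow}), and so $d|d|/dt\le-p/(4N^3)$. Hence $|d|<\delta/2$ for all large $t$, as claimed.

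It remains to choose $q$ so that the solutions which end with two or more clusters form a null set.

\medskip
\textit{Step 3. The guiding curve.}
If two attractors meet, their intersection is an attractor~\cite{conley}. By monostability and compactness, the intersection $\Lambda_0$ of all attractors contained in $\Lambda$ is therefore nonempty. It is compact and invariant.

Call a piecewise smooth curve $y(t)$ an \emph{$\eta$-path} if $|\dot y-F(y)|<\eta$. For $0<\eta\le b$, every $x_0\in Q_2$ can be joined to every point of $\Lambda_0$ by an $\eta$-path. To see this, let $O$ be the set of endpoints of the $\eta$-paths of positive duration that start at $x_0$. It is open, and it lies in $Q_2$ by (\ref{trap}). If $y\in\overline O$, $t>0$, and $y'\in O$ is close enough to $y$, then $\varphi_s(y)+(1-s/t)(y'-y)$, $0\le s\le t$, is an $\eta$-path. So $\varphi_t(\overline O)\subset O$ for $t>0$. Hence $O$ contains the attractor $\bigcap_{t>0}\varphi_t(\overline O)\subset\Lambda$, and with it $\Lambda_0$.

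We now choose $\eta\le b/(40N)$ and a closed $\eta$-path $\gamma$ through a point $x_*\in\Lambda_0$. If $\Lambda_0$ contains an equilibrium, let $x_*$ be that point and let $\gamma$ be constant. This always happens for $n=1$. Otherwise put
$$\sigma=\tfrac12\min_{\Lambda_0}|F|>0,\qquad \alpha_j=\frac{b}{2S}(2N^3)^{-j},\qquad \alpha_*=\alpha_{N!/2-1},$$
and take $\eta\le\sigma/2$ so small that
\begin{equation}\label{eta}
\frac{4N\eta^2}{\sigma^2}\le\frac12\Bigl(\frac{\alpha_*}{4N}\Bigr)^2 .
\end{equation}
There is then a smooth embedded closed $\eta$-path $\gamma:\mathbb{R}/\tau\mathbb{Z}\to\mathbb{R}^n$ through a point $x_*\in\Lambda_0$, with $\sigma\le|\gamma'|\le S/2$. For $n=2$, the Poincar\'e--Bendixson theorem gives a periodic orbit in $\Lambda_0$. For $n\ge3$, follow a recurrent point $x_*\in\Lambda_0$ until it returns very close to itself at a time $\tau\ge1$. Spread the gap linearly over the orbit and round the corner. A $C^1$-small perturbation makes the curve embedded, by general position, and a small translation makes it pass through $x_*$.

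For $x$ near $\gamma$, let $\gamma(\theta(x))$ be the nearest point of $\gamma$ and put $\xi(x)=x-\gamma(\theta(x))$. For constant $\gamma$, put $\xi=x-x_*$. Let $U_j$ be the set of points at distance less than $j\ell$ from $\gamma$. We take $\ell$ so small that $\xi$ is smooth in $U_6$, $\ell\le R/8$ and $5K\ell\le b/(40N)$.

For nonconstant $\gamma$, the gradient $\nabla\theta$ is parallel to $\gamma'(\theta)$, and on the curve it equals $\gamma'/|\gamma'|^2$. With $T=\nabla\theta/|\nabla\theta|^2$ and $\ell$ small, we thus have in $U_2$
\begin{equation}\label{tube}
T\cdot\xi=0,\qquad |T|\le S,\qquad |\nabla\theta\cdot F-1|\le2\eta/\sigma .
\end{equation}

Put $\beta=b/(10\ell)$. For every $\eta$-path $y$, every $\kappa\ge1/N$ and every vector $\xi$ with $\ell\le|\xi|\le5\ell$,
\begin{equation}\label{inward}
\xi\cdot\bigl[F(y+\xi)-\dot y-\kappa\beta\xi\bigr]\le|\xi|\Bigl(\eta+5K\ell-\frac b{10N}\Bigr)\le-\frac{b}{20N}|\xi| .
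\end{equation}
In particular, since $\xi(x)\cdot\gamma'=0$, the distance to $\gamma$ decreases at rate at least $b/(20N)$ along the field $F-\kappa\beta\xi$ in $U_5\setminus U_1$.

\medskip
\textit{Step 4. The guiding field.}
Let $c>0$ be arbitrary. We construct a smooth field $v$ of compact support and a smooth function $\rho$, positive on $Q_2$, such that $|v|\le b/2$, $v=-\beta\xi$ in $U_2$, and
\begin{equation}\label{guide}
\dv\bigl[\rho\,(F+\kappa v)\bigr]\ge c\rho\quad\text{on }Q_2\setminus U_1,\qquad\text{for all }\kappa\in[1/N,N^2].
\end{equation}
We work with the pair $(\rho,\Phi)$, $\Phi=\rho v$, because the expression
$$\mathcal M(\rho,\Phi)=\dv(\rho F+\kappa\Phi)-c\rho$$
is linear in it.

Given $x_0\in Q_2$, take an $\eta$-path $y(t)$, $0\le t\le t_2$, from $x_0$ to $x_*$. Choose $t_1\in(0,t_2)$ so that $|y(t)-x_*|<\ell$ for $t\ge t_1$. Put
$$\chi_t(x)=\chi(|x-y(t)|/\ell),\qquad v_t(x)=-\beta(x-y(t)).$$
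By (\ref{inward}), $\partial_t\chi_t+(F+\kappa v_t)\cdot\nabla\chi_t\ge0$. Also $\dv(F+\kappa v_t)\ge-C_0$, where $C_0=nK+nN^2\beta$. Let $\vartheta\ge0$ be smooth, equal to $te^{(c+C_0)t}$ on $[0,t_1]$, and zero at $t_2$. An integration by parts in $t$ gives
$$\mathcal M\Bigl(\int_0^{t_2}\vartheta\chi_t\,dt,\ \int_0^{t_2}\vartheta\chi_tv_t\,dt\Bigr)\ge\int_0^{t_2}\bigl[\vartheta'-(c+C_0)\vartheta\bigr]\chi_t\,dt .$$
Outside $U_3$ only the times $t\le t_1$ contribute, so the right side is nonnegative there. The first entry of the pair is positive near $x_0$. Adding finitely many such pairs, we get $(\rho_0,\Phi_0)$ with $\rho_0>0$ on $Q_2$, $|\Phi_0|\le b\rho_0/5$, and $\mathcal M(\rho_0,\Phi_0)\ge0$ outside $U_3$.

Next put $\rho_1=e^{-c_1|\xi|^2}\chi(|\xi|/\ell-3)$ and $\Phi_1=-\beta\xi\rho_1$, both extended by zero. Then $|\Phi_1|\le b\rho_1/2$. By (\ref{inward}), $\mathcal M(\rho_1,\Phi_1)\ge\rho_1$ outside $U_1$ if $c_1$ is large. Finally put
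$$(\rho,\Phi)=\bigl[1-\chi(|\xi|/\ell-1)\bigr](\rho_0,\Phi_0)+c_2\,(\rho_1,\Phi_1).$$
The factor in square brackets is 0 in $U_2$ and 1 outside $U_3$. On the closure of $U_3\setminus U_2$ the function $\rho_1$ has a positive lower bound. So for large $c_2$ we have $\mathcal M(\rho,\Phi)\ge0$ outside $U_1$. The field $v=\Phi/\rho$, cut off outside a neighborhood of $Q_2\cup\overline{U_2}$, has the required properties.

\medskip
\textit{Step 5. The phase term.}
For constant $\gamma$ we take $q(x,y)=v(x)$. Otherwise put $\Delta=\tau/N!$. Let $f_0$ be the odd $\tau$-periodic staircase function that equals $\alpha_j$ on $(j\Delta,(j+1)\Delta)$ for $0\le j<N!/2$. Let $f$ be its convolution with an even bump $\omega^{-1}B(\cdot/\omega)$ of integral 1, where $B$ is fixed, smooth, positive on $(-1,1)$ and zero elsewhere. We take $\omega<\min(\Delta/2,R/(2S))$. Then $f$ is odd, and $f'\le0$ at distance more than $\omega$ from $\tau\mathbb{Z}$. With $\chi_\gamma=\chi(|\xi|/\ell)$ we define
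\begin{equation}\label{q}
q(x,y)=v(x)+\chi_\gamma(x)\chi_\gamma(y)\,f\bigl(\theta(y)-\theta(x)\bigr)\,T(x).
\end{equation}
In both cases $|q|\le b$.

Take an admissible network and a partition into $m\ge2$ clusters. In this step and the next, $i$ and $j$ label clusters. Let $n_i$ be the size of cluster $i$, and let $A_{ij}=A_{ji}$ be the total weight between two different clusters. Put $\kappa_{ij}=A_{ij}/n_i$ and $\kappa_i=\sum_j\kappa_{ij}$. Then $\kappa_{ij}\ge1/N$ for adjacent clusters, and $1/N\le\kappa_i\le N^2$. We consider the reduced network
$$\dot z_i=Y_i(z)=F(z_i)+\sum_j\kappa_{ij}\,q(z_i,z_j)$$
on the compact set
$$\Omega=\{z\in Q_2^m:\ |z_i-z_j|\ge R\text{ for all adjacent }i,j\}.$$
We claim that for suitable $c$ and $\omega$, the same for all reduced networks,
\begin{equation}\label{mean}
\int\dv Y\,d\mu>0\quad\text{for every $Y$-invariant probability measure $\mu$ supported in }\Omega .
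\end{equation}

We may assume that $\mu$ is ergodic. The second term of (\ref{q}) does not change $|\xi|$. So by (\ref{inward}), a center in $U_2$ reaches $U_1$ in bounded time and stays there. Hence each center is either almost surely in $U_1$ (\emph{inner}) or almost surely outside $U_2$ (\emph{outer}).

An outer center obeys $\dot z_i=F+\kappa_iv$. Along its orbit, (\ref{guide}) reads $\dv_iY_i+\frac d{dt}\log\rho\ge c$. So the mean of $\dv_iY_i$ is at least $c$.

For an inner center, writing $\theta_i=\theta(z_i)$,
\begin{equation}\label{inner}
\dv_iY_i\ge-L_0-\sum_j\kappa_{ij}\chi_\gamma(z_j)\,f'(\theta_j-\theta_i),
\end{equation}
where the sum is absent for constant $\gamma$. The constant $L_0$ bounds $|\dv F|+N^2\beta|\dv\xi|+N^2b|\dv T|$ in $U_1$, so it does not depend on $c$ or $\omega$. Two adjacent centers in $U_2$ are at least $R\ge8\ell$ apart. Their phases therefore differ by at least $R/(2S)>\omega$ modulo $\tau$, and every $f'$ that contributes to (\ref{inner}) is nonpositive. We fix $c=NL_0+1$. Then (\ref{mean}) holds as soon as one center is outer.

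Suppose now that all centers are inner. This is impossible for constant $\gamma$, since $2\ell<R$. For nonconstant $\gamma$, (\ref{tube}) gives
$$\dot\theta_i=1+e_i+I_i,\qquad I_i=\sum_j\kappa_{ij}f(\theta_j-\theta_i),\qquad |e_i|\le2\eta/\sigma .$$
Let $\mathcal U$ be a primitive of $f$. It is even and periodic. Since $\sum_in_iI_i=0$,
$$\frac d{dt}\sum_{i<j}A_{ij}\,\mathcal U(\theta_j-\theta_i)=-\sum_in_iI_i^2-\sum_in_iI_ie_i .$$
The left side has mean zero. The Cauchy--Schwarz inequality and (\ref{eta}) then give
\begin{equation}\label{small}
\int\sum_in_iI_i^2\,d\mu\le\int\sum_in_ie_i^2\,d\mu\le\frac12\Bigl(\frac{\alpha_*}{4N}\Bigr)^2 .
\end{equation}

Call an edge \emph{steep} if its phase difference is a multiple of $\Delta$, or if $|f-f_0|>\alpha_*/(4N^3)$ at that phase difference. Near a jump of $f_0$, the function $f$ is a fixed profile compressed by the factor $\omega$, and the steep values correspond to a relatively compact part of $(-1,1)$. Hence $-f'\ge c_3/\omega$ on a steep edge, with $c_3>0$ independent of $\omega$.

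Suppose that no edge is steep. Orient each edge from $i$ to $j$ so that $\theta_j-\theta_i\in(0,\tau/2)$ modulo $\tau$. Let $(l\Delta,(l+1)\Delta)$ be the first step of the staircase that contains one of these differences. The edges of this step contain no directed cycle. Indeed, the differences around a cycle of length at most $N$ add up to a multiple of $\tau=N!\,\Delta$. Their mean would be a multiple of $\Delta$ lying inside the open step.

So some vertex $i$ has an outgoing edge of this step and no incoming one. Its edges of other steps have $|f_0|\le\alpha_l/(2N^3)$. Therefore
$$I_i\ge\frac{\alpha_l}{N}-N^2\frac{\alpha_l}{2N^3}-N^2\frac{\alpha_*}{4N^3}\ge\frac{\alpha_*}{4N}.$$
By (\ref{small}), this has probability at most $\frac12$. Hence some edge is steep with probability at least $\frac12$, and (\ref{inner}) gives
$$\int\dv Y\,d\mu\ge-NL_0+\frac{c_3}{2N\omega}.$$
We fix $\omega$ so that the right side is positive. This proves (\ref{mean}) and completes the definition of $q$.

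\medskip
\textit{Step 6. A density for the centers.}
There is a smooth function $\phi$ with $\dv Y+Y\cdot\nabla\phi>0$ on $\Omega$. Otherwise the affine space of all such expressions would miss the open cone of positive functions in $C(\Omega)$. The Hahn--Banach theorem would then give a probability measure $\mu$ on $\Omega$ with $\int\dv Y\,d\mu\le0$ and $\int Y\cdot\nabla\phi\,d\mu=0$ for all smooth $\phi$. Applying the last identity to $\phi$ composed with the flow of $Y$ shows that $\mu$ is invariant. This contradicts (\ref{mean}).

There are finitely many graphs and partitions, the weights range over compact sets, and a strict inequality survives small changes of the weights. So finitely many functions $\phi$ serve all reduced networks. They have a common lower bound $c_0>0$ for $\dv Y+Y\cdot\nabla\phi$ and a common upper bound $M$ for $|\nabla\phi|$ on $\Omega$.

We now add the attraction, $Y'_i=\sum_j\kappa_{ij}\psi(r_{ij})(z_j-z_i)/r_{ij}$, where $r_{ij}=|z_i-z_j|$. For $r\ge R$ we have $-\psi'\ge\psi/w$. Hence on $\Omega$
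$$\dv Y'+Y'\cdot\nabla\phi\ge\sum_{i,j}\kappa_{ij}\,\psi(r_{ij})\Bigl[\frac1w-\frac{n-1}{R}-M\Bigr].$$
We fix $w$ so small that Step 2 applies and the bracket is nonnegative. Then
\begin{equation}\label{dens}
\dv(Y+Y')+(Y+Y')\cdot\nabla\phi\ge c_0\quad\text{on }\Omega .
\end{equation}

\medskip
\textit{Step 7. Two or more clusters are exceptional.}
Take a solution whose partition from Step 2 has $m\ge2$ clusters. For small $\delta$ and all large $t$, it satisfies $z\in\Omega$, $|d|\le\delta$ and
\begin{equation}\label{aux}
\dot x=-L\mathcal Lx+G(x).
\end{equation}
Here $\mathcal L$ is the weighted Laplacian of the edges inside the clusters. It is symmetric, $\mathcal L\Pi=0$, and $d\cdot\mathcal Ld\ge|d|^2/N^3$. The field $G$ consists of $F$ and the couplings between different clusters. In these couplings we replace $\zeta(r/\delta)$ by $2[1-\chi(4r/R)]$, which changes nothing for $r\ge R/2$. Then $G$ does not depend on $\delta$, its first and second derivatives are bounded uniformly in the network, and $\Pi G=Y+Y'$ on $\Omega$.

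We consider (\ref{aux}) on the whole space. Let $\mathcal S$ be the closed set of initial states for which $z(t)\in\Omega$ and $|d(t)|\le\delta$ for all $t\ge0$. We show that $\mathcal S$ is null.

Let $K_1$ be a Lipschitz constant of $G$ and put $\nu=5K_1N^3/L$. Then $\nu=O(\delta)$, and we assume $\nu\le1$. Let $(\bar z,\bar d)$ be the difference of two solutions, or a solution of the variational equation. Where $|\bar d|=\nu|\bar z|>0$,
$$\frac d{dt}\bigl(|\bar d|-\nu|\bar z|\bigr)\le\bigl[-L\nu N^{-3}+K_1(1+\nu)^2\bigr]|\bar z|<0 .$$
So the cone $|\bar d|\le\nu|\bar z|$ is forward invariant. Fix $d(0)$. It follows that the map $z(0)\mapsto z(t)$ is injective, that its derivative $X(t)$ is invertible, and that $\partial d(t)/\partial z(0)=\Sigma(t)X(t)$ with $\|\Sigma\|\le\nu$. Thus $\dot X=\Pi\,DG(x)(I+\Sigma)X$. For solutions starting in $\mathcal S$, Liouville's formula and (\ref{dens}) give
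$$\frac d{dt}\bigl[\phi(z(t))+\log\det X(t)\bigr]\ge c_0-O(\delta)\ge\frac{c_0}2$$
when $\delta$ is small. Let $\mathcal S_0$ be the slice of $\mathcal S$ at the chosen $d(0)$. By injectivity and a change of variables,
$$e^{c_0t/2}\int_{\mathcal S_0}e^{\phi}\,dz\le\int_\Omega e^\phi\,dz\qquad\text{for all }t\ge0 .$$
Hence every slice is null, and $\mathcal S$ is null by Fubini's theorem.

A solution of (\ref{net}) that ends with two or more clusters lies, at some integer time, in one of the finitely many sets $\mathcal S$. The flow of (\ref{net}) is a local diffeomorphism, so the initial states of these solutions form a null set.

\medskip
\textit{Step 8. A single cluster.}
Let now $z$ be the mean of all nodes and $d_i=x_i-z$. By Steps 2 and 7, almost every solution enters the open set
$$\mathcal W=\{x:\ V(x_i)<2\text{ for all }i,\ |d|<\delta/2\}.$$
The initial states of the solutions that enter $\mathcal W$ form an open set. In $\mathcal W$ the coupling is $L(y-x)$, so $d|d|/dt\le-\lambda'|d|$ with $\lambda'=LN^{-3}-K$. We take $\delta$ so small that $\lambda'\ge\max(\lambda,3K+1)$. Then $\mathcal W$ is forward invariant and $|d(t)|\le\delta e^{-\lambda't}$ for $x(0)\in\mathcal W$.

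The mean obeys $\dot z=F(z)+e(x)$, where $e(x)=k^{-1}\sum_i[F(z+d_i)-F(z)]$. Since $\sum_id_i=0$, we have $|e|\le C|d|^2$ and $\|De\|\le C|d|$. For $x(0)\in\mathcal W$ define
$$\pi(x(0))=\lim_{t\to\infty}\varphi_{-t}(z(t))=z(0)+\int_0^\infty D\varphi_{-t}(z(t))\,e(x(t))\,dt .$$
We have $\|D\varphi_{-t}\|\le e^{Kt}$ and $\|D^2\varphi_{-t}\|\le Ce^{2Kt}$. Since $\mathcal L\ge0$, also $\|\partial x(t)/\partial x(0)\|\le e^{Kt}$. So the integrand and its derivative with respect to $x(0)$ are at most $C\delta e^{-t}$, with $C$ independent of $\delta$. For small $\delta$, the map $\pi$ is therefore a $C^1$ submersion from $\mathcal W$ into $Q_3$. Moreover,
$$|z(t)-\varphi_t(\pi(x(0)))|\le Ce^{Kt}\int_t^\infty e^{(K-2\lambda')s}\,ds\le Ce^{-\lambda't}.$$
Forward orbits in $Q_3$ are not affected by the change of $F$ made in Step 1.

For a solution that enters $\mathcal W$, let $t_0$ be the first integer time at which it is in $\mathcal W$, and put $s_0=\pi(x(t_0))$. This gives (ii). The preimage of a null set under a $C^1$ submersion is null, which gives (iii).
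\end{proof}

The guiding curve is used only during the transient. Once the systems have met, the coupling decays exponentially and the network follows the free dynamics. By (iii), every asymptotic property of almost all free orbits holds for the limiting orbit of almost every network solution. In particular, suppose that a measure gives the time averages of continuous functions along almost all free orbits in $\mathbb{D}$. Then it gives those of each node for almost all initial states of the network. The chaos is thus retained, with its statistics.

\section{\label{sec:ex}Examples}

If $\Lambda$ is the $\omega$-limit set of one of its points, then it is monostable. That orbit enters the basin of any attractor $A\subset\Lambda$, which forces $A=\Lambda$. The theorem therefore covers all attracting limit cycles, hyperbolic or not, attracting quasiperiodic tori, and transitive hyperbolic attractors in any dimension.

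Consider the Lorenz system
$$\dot X=10(Y-X),\qquad \dot Y=28X-Y-XZ,\qquad \dot Z=XY-\tfrac83Z .$$
Tucker~\cite{tucker} proved that it has a transitive singular-hyperbolic attractor, which contains the origin. Such an attractor carries a unique physical measure, and this measure describes almost every orbit in the basin~\cite{appv}. Here $\gamma$ can be taken to be the origin, so $q(x,y)=v(x)$ and no phase term is needed. Thus, for any $N$ and $\varepsilon$, one coupling of amplitude at most $\varepsilon$ synchronizes every admissible network of Lorenz systems from almost every state in the basin. The common motion has the Lorenz statistics.

For the systems of Sprott~\cite{sprott} treated in~\cite{log}, the theorem applies on the basin of each monostable attractor. We do not claim that their numerically observed attractors are monostable.

The null set in (ii) cannot be removed in general. Suppose that $\mathbb{D}$ contains a noncontractible loop, as it does for a planar limit cycle. Consider two systems with any smooth coupling for which $\mathbb{D}^2$ is forward invariant and $\{(x,x):x\in\Lambda\}$ is asymptotically stable. If this set attracted all of $\mathbb{D}^2$, it would attract compact sets uniformly. Keep $x_1(0)$ fixed and let $x_2(0)$ run along the loop. At a late time, $x_1$ and $x_2$ describe two loops that are close to each other and to $\Lambda$, hence homotopic in $\mathbb{D}$. But the first is contractible and the second is not. This is an obstruction of the kind described in~\cite{bb}.

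The coupling is small in amplitude but not in slope, and it depends on $N$. Both features are needed for stable synchrony. Let $x_*\in\Lambda$ be an equilibrium with an eigenvalue of positive real part, such as the origin of the Lorenz system. For any smooth $g$ with $g(x,x)=0$, the transverse modes at $x_*$ obey~\cite{pc}
$$\dot r=\bigl[DF(x_*)-\lambda_j\,\partial_yg(x_*,x_*)\bigr]r,$$
where the $\lambda_j$ are the nonzero Laplacian eigenvalues of the network. A mode is unstable if $\lambda_j\|\partial_yg\|$ is small. This happens on a fixed network when the slope is small, and for a fixed $g$ on a long enough chain.

\section{Conclusions}

Identical systems can be synchronized from almost all of their basin by an arbitrarily weak mutual coupling if and only if their attractor is monostable. A single smooth coupling serves all connected networks of bounded size, keeps all solutions bounded, and preserves the statistics of the free system. The construction uses the model $F$ and acts on all components of the state, and it gives no estimate of the length of the transient. Couplings through fewer variables and directed networks remain to be studied.

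\begin{thebibliography}{99}
\bibitem{prk} A. Pikovsky, M. Rosenblum and J. Kurths, \textit{Synchronization: A Universal Concept in Nonlinear Sciences} (Cambridge University Press, 2001).
\bibitem{log} A. I. Lerescu, S. Oancea and I. Grosu, \textit{Collection of mutually synchronized chaotic systems}, arXiv:nlin/0603039.
\bibitem{gbrd} I. Grosu, R. Banerjee, P. K. Roy and S. K. Dana, Phys. Rev. E \textbf{80}, 016212 (2009).
\bibitem{pc} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
\bibitem{pn} A. Pogromsky and H. Nijmeijer, IEEE Trans. Circuits Syst. I \textbf{48}, 152 (2001).
\bibitem{bbh} V. N. Belykh, I. V. Belykh and M. Hasler, Physica D \textbf{195}, 159 (2004).
\bibitem{ajt} V. Andrieu, B. Jayawardhana and S. Tarbouriech, \textit{Some results on exponential synchronization of nonlinear systems}, arXiv:1605.09679.
\bibitem{aac} V. Andrieu, D. Astolfi and A. Cellier-Devaux, \textit{Edges' Riemannian energy analysis for synchronization of multi-agent nonlinear systems over undirected weighted graphs}, arXiv:2410.23700.
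\bibitem{sarlette} A. Sarlette, Ph.D. thesis, University of Li\`ege (2009); A. Sarlette and R. Sepulchre, \textit{Synchronization on the circle}, arXiv:0901.2408.
\bibitem{mt} E. Mallada and A. Tang, \textit{Synchronization of weakly coupled oscillators: coupling, delay and topology}, arXiv:1303.7248.
\bibitem{nn} N. Namura and H. Nakao, \textit{Optimal coupling functions for fast and global synchronization of weakly coupled limit-cycle oscillators}, arXiv:2401.05354.
\bibitem{lg} Y.-C. Lai and C. Grebogi, Phys. Rev. E \textbf{47}, 2357 (1993).
\bibitem{ogy} E. Ott, C. Grebogi and J. A. Yorke, Phys. Rev. Lett. \textbf{64}, 1196 (1990).
\bibitem{conley} C. Conley, \textit{Isolated Invariant Sets and the Morse Index} (American Mathematical Society, 1978).
\bibitem{rantzer} A. Rantzer, Syst. Control Lett. \textbf{42}, 161 (2001).
\bibitem{ppr} S. Prajna, P. A. Parrilo and A. Rantzer, IEEE Trans. Autom. Control \textbf{49}, 310 (2004).
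\bibitem{tgd} I. Tobasco, D. Goluskin and C. R. Doering, Phys. Lett. A \textbf{382}, 382 (2018).
\bibitem{ms} J. Mallet-Paret and G. R. Sell, J. Amer. Math. Soc. \textbf{1}, 805 (1988).
\bibitem{rifford} L. Rifford, \textit{The stabilization problem: AGAS and SRS feedbacks}, in \textit{Optimal Control, Stabilization and Nonsmooth Analysis} (Springer, 2004).
\bibitem{wilson} F. W. Wilson, Trans. Amer. Math. Soc. \textbf{139}, 413 (1969).
\bibitem{tucker} W. Tucker, Found. Comput. Math. \textbf{2}, 53 (2002).
\bibitem{appv} V. Ara\'ujo, M. J. Pacifico, E. R. Pujals and M. Viana, Trans. Amer. Math. Soc. \textbf{361}, 2431 (2009).
\bibitem{sprott} J. C. Sprott, Phys. Rev. E \textbf{50}, R647 (1994).
\bibitem{bb} S. P. Bhat and D. S. Bernstein, Syst. Control Lett. \textbf{39}, 63 (2000).
\end{thebibliography}

\end{document}
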